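\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,hyperref,thmtools}
\usepackage[margin=1.5in]{geometry}

\renewcommand{\k}{\mathbf{k}}
\newcommand{\bfS}{\mathbf S}
\newcommand{\bfP}{\mathbf P}
\newcommand{\calC}{\mathcal C}
\newcommand{\calP}{\mathcal P}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\CC}{\mathbf C}
\newcommand{\from}{\colon}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\homBar}{\overline{hom}}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\declaretheorem[parent=section]{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem]{proposition}
\declaretheorem[sibling=theorem, style=remark]{remark}
\declaretheorem[sibling=theorem, style=definition]{definition}

\usepackage[capitalize]{cleveref}

\title[A short route to the Thurston compactification]{A short route to the Thurston compactification of the space of stability conditions}
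\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give short proofs of two theorems of Bapat, Deopurkar, and Licata.
  The first says that, on any triangulated category, one mass function determines the stable objects of a stability condition and two mass functions determine the stability condition.
  The second says that, for the 2-Calabi--Yau category of type \(A_2\), the mass map is a homeomorphic embedding whose image is the interior of a closed disk, with the spherical objects dense in the boundary.

  Both proofs use a family of functions, called widths, whose subadditivity is immediate from a long exact sequence.
  For the first theorem, we compare the mass with a single width.
  For the second, we average the widths and use Serre duality to show that the mass satisfies a tropical exchange relation in every 2-Calabi--Yau category.
  In type \(A_2\), Euclid's algorithm solves this relation.
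\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
A Bridgeland stability condition assigns a mass to each object of a triangulated category, much as a metric on a surface assigns a length to each curve.
Bapat, Deopurkar, and Licata~\cite{BDL} use this analogy to carry Thurston's compactification of Teichm\"uller space over to spaces of stability conditions.

Their paper has a general part and a part about quiver categories.
The central result of the general part is that masses determine stability conditions.
The central result of the other part, which they call the main theorem, describes the compactification in type \(A_2\).
In this paper, we give simpler proofs of both, under the original hypotheses.

\subsection{The construction}\label{sec:construction}
Let \(\calC\) be a triangulated category, let \(\tau\) be a stability condition with central charge \(Z\), and let \(q > 0\).
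If an object \(x\) has Harder--Narasimhan (HN) factors \(a_i\) of phases \(\phi_i\), its \emph{\(q\)-mass} is
\[ m_{q,\tau}(x) = \sum_i q^{\phi_i}\,|Z(a_i)|. \]
Given a non-empty set \(\bfS\) of non-zero objects, put the product topology on \(\R^{\bfS}\) and the quotient topology on \(\bfP^{\bfS} = (\R^{\bfS} \setminus \{0\})/\R^{\times}\).
Recording the masses of the objects of \(\bfS\) gives the \emph{mass map}
\[ m_q \from \Stab(\calC)/\CC \to \bfP^{\bfS}. \]
The Thurston compactification of~\cite{BDL} is the closure of its image.
We omit \(q\) from the notation when it equals \(1\).

\subsection{The results}
We prove the following statements of~\cite{BDL}.

\subsubsection{Injectivity}
Let \(\calC\) be any triangulated category, and let \(\bfS\) contain the stable objects of all stability conditions.
For each \(q\), the restriction of \(m_{q,\tau}\) to \(\bfS\) determines the \(\tau\)-stable objects (\Cref{thm:stables}).
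For \(q_1 \neq q_2\), the map \(m_{q_1} \times m_{q_2}\) is injective (\Cref{thm:injective}).
These are~\cite[Theorems 3.9 and 4.3]{BDL}.

\subsubsection{The closure in type \(A_2\)}
Let \(\calC\) be the 2-Calabi--Yau (2-CY) category of the \(A_2\) quiver, and let \(\bfS\) be its set of spherical objects.
Then \(m\) is a homeomorphism onto its image.
The closure of the image is a closed disk, whose interior is the image itself.
The boundary is \(\bfP^1(\R)\), and its rational points are the \(\homBar\) functionals of the spherical objects (\Cref{thm:a2}).
This is the content of~\cite[Propositions 7.8, 7.16, 7.21, and 7.23]{BDL}.

We use no result proved in~\cite{BDL}.
In type \(A_2\), we start from the same known facts about the braid group action as that paper does; they are listed in~\Cref{sec:bg-a2}.
We do not revisit its remaining results, such as those on other quivers or on boundary points in general categories.

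\subsection{Departures from earlier proofs}\label{sec:earlier}
The proof of injectivity in~\cite{BDL} begins with Ikeda's triangle inequality for the \(q\)-mass~\cite{Ikeda} and analyses its case of equality.
Halpern-Leistner and Robotis~\cite{HLR} have since found and filled a gap in Ikeda's proof.
In proving their Theorem B, they also give a shorter argument that the mass at \(q = 1\) determines the stable objects.
It too rests on the triangle inequality, followed by a comparison of HN polygons.
Our argument treats all \(q\) at once and does not need the triangle inequality.
It uses one exact sequence and the fact that \(q^{-t}\sin \pi t\) has a unique maximum on \([0,1]\).
The last step, from stable objects to injectivity, is the elementary one of~\cite{BDL}.

In type \(A_2\), the proof in~\cite{BDL} develops a theory of rectifiable filtrations, builds an HN automaton from it, and finds a normal form for braids that the automaton recognises.
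Further arguments then show that the mass map is open, identify the closure, and construct a homeomorphism to a disk.
The treatment of \(q \neq 1\) by Bapat, Becker, and Licata~\cite{BBL} also uses the automaton.
We need no rectifiable filtrations, automata, or normal forms.
The formula for the mass in Gromov coordinates and the appearance of the Farey tiling are due to~\cite{BDL}.
We derive the formula in a few lines from an exchange relation.
We then map the closed disk \emph{into} \(\bfP^{\bfS}\), so that the topology reduces to one estimate and invariance of domain.

\subsection{Widths and the exchange relation}\label{sec:tools}
Each real number \(\alpha\) gives a heart, consisting of the objects with phases in \((\alpha,\alpha+1]\), and a cohomology functor \(H_\alpha\) with values in this heart.
Our tool is the \emph{width}
\[ w_\alpha(x) = \im\left(e^{-i\pi\alpha} Z(H_\alpha x)\right). \]
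Related functions occur as the Chern degree functions of Lahoz and Rojas~\cite{LR} and the projected mass functions of Polishchuk~\cite{Pol}.
In analogy with Cauchy's formula for the perimeter of a convex body, the mass is a constant times the integral of the widths.
This gives a one-line proof of the triangle inequality, with a sufficient condition for equality.
For other results on equality, see~\cite[Appendix A]{BDL} and~\cite[\S 2.3]{HKKP}.

Suppose that \(\calC\) is 2-CY and that \(\Hom(a,b[1])\) is one-dimensional.
Then there are two non-split extensions \(y\) and \(y'\) between \(a\) and \(b\), one in each direction.
We prove in~\Cref{prop:exchange} that
\[ \max\{m_\tau(y), m_\tau(y')\} = m_\tau(a) + m_\tau(b). \]
In the language of Guo~\cite{Guo}, the mass is a real-valued tropical frieze.
The proof adapts a dichotomy from the theory of cluster characters, due to Caldero and Keller~\cite{CK} and Palu~\cite{Palu}, with a slicing in place of a cluster-tilting object.
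We solve the relation by walking away from a base triangle of the Farey tiling, in the manner of Conway's topograph~\cite{Conway}.

\subsection{Organisation}
\Cref{sec:background} states the known results that we use.
\Cref{sec:widths} introduces widths and contains the entire proof of injectivity.
\Cref{sec:exchange} proves the exchange relation, and~\Cref{sec:a2} applies it in type \(A_2\).

\section{Background}\label{sec:background}
\subsection{Stability conditions}\label{sec:bg-stab}
Our reference is~\cite{Bri}.
As in~\cite{BDL}, all stability conditions are locally finite.
Fix a stability condition \(\tau = (\calP, Z)\) on a triangulated category \(\calC\).

The category \(\calP(\phi)\) of semistable objects of phase \(\phi\) is abelian, of finite length, and closed under extensions in \(\calC\).
Its simple objects are the \emph{stable} objects of phase \(\phi\).
Refining the HN filtration of \(x\) by Jordan--H\"older filtrations gives a filtration \(0 = x_0 \to \cdots \to x_n = x\) whose cones are stable.
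We call these cones the \emph{stable factors} of \(x\).
Their \(q\)-masses add up to the \(q\)-mass of \(x\).

For an interval \(I\), let \(\calC_I\) be the subcategory of objects with all HN phases in \(I\), and let \(x_I\) be the corresponding truncation of \(x\).
The HN factors of \(x_I\) are those HN factors of \(x\) whose phases lie in \(I\).
For each \(\alpha \in \R\), the category \(\calC_{(\alpha,\alpha+1]}\) is the heart of a bounded \(t\)-structure.
The associated cohomological functor is
\[ H_\alpha \from \calC \to \calC_{(\alpha,\alpha+1]}, \qquad H_\alpha(x) = x_{(\alpha,\alpha+1]}. \]
It satisfies \(H_\alpha \circ [1] \cong [1] \circ H_{\alpha-1}\).

A complex number \(\omega = a + i\pi b\) acts on \(\Stab(\calC)\) by multiplying \(Z\) by \(e^{\omega}\) and adding \(b\) to all phases.
It therefore multiplies \(m_{q,\tau}\) by \(e^a q^b\).
If \(a = 0\), we call this action a \emph{translation}.

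\subsection{The category of type \texorpdfstring{\(A_2\)}{A2}}\label{sec:bg-a2}
Let \(\k\) be a field.
A \(\k\)-linear triangulated category with finite-dimensional morphism spaces is \emph{2-CY} if there are isomorphisms
\begin{equation}\label{eq:serre}
  \Hom(x,y)^{\vee} \cong \Hom(y,x[2]),
\end{equation}
natural in \(x\) and \(y\).
Write \(\Hom^\bullet(x,y) = \bigoplus_n \Hom(x,y[n])\).
An object \(x\) is \emph{spherical} if \(\Hom^\bullet(x,x) \cong H^\bullet(S^2,\k)\).

The 2-CY category \(\calC\) of type \(A_2\) is generated by spherical objects \(P_1\) and \(P_2\), with \(\Hom^\bullet(P_1,P_2)\) one-dimensional and concentrated in degree \(1\).
They are the simple objects of a finite length heart, called the \emph{standard heart}.
A stability condition is \emph{standard} if \(\calC_{[0,1)}\) is the standard heart.
We need the following facts, and only in~\Cref{sec:a2}.
\begin{enumerate}
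\item[(F1)] The spherical twists \(\sigma_1\) and \(\sigma_2\) are auto-equivalences that fit into exact triangles
  \[ \Hom^\bullet(P_i,x) \otimes P_i \to x \to \sigma_i x \xrightarrow{+1}. \]
  They define a weak action of the braid group \(B_3\).
  We have \(\sigma_i P_i \cong P_i[-1]\), and \(\sigma_i\sigma_j P_i \cong P_j\) for \(i \neq j\)~\cite[\S 2]{ST}.
\item[(F2)] Up to shift, every spherical object lies in the \(B_3\)-orbit of \(P_1\).
  Up to the action of \(\CC\), every stability condition lies in the \(B_3\)-orbit of a standard one.
  See~\cite{IU,IUU} or~\cite[Theorems 1.1 and 1.2]{BDL2}.
\item[(F3)] Standard stability conditions correspond bijectively to pairs \((Z(P_1),Z(P_2))\) of non-zero complex numbers with arguments in \([0,\pi)\).
  The quotient \(\Stab(\calC)/\CC\) is a surface, locally modelled on \(\bfP^1(\CC)\) through the central charge.
  For each \(x\), the mass \(m_\tau(x)\) is continuous in \(\tau\).
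  See~\cite[Theorem 1.2 and Propositions 2.4, 5.3, and 8.1]{Bri}.
\end{enumerate}

\section{The widths associated to a stability condition}\label{sec:widths}
In this section, \(\calC\) is an arbitrary triangulated category and \(\tau = (\calP,Z)\) is a stability condition on it.
We bound the mass from below by a subadditive function, in a way that is sharp at exactly one phase.

\subsection{Two inequalities}
Let \(x\) have HN factors \(a_i\) of phases \(\phi_i\).
\begin{definition}
  The \emph{width} of \(x\) at \(\alpha \in \R\) is
  \begin{equation}\label{eq:width}
    w_\alpha(x) = \im\left(e^{-i\pi\alpha}Z(H_\alpha x)\right) = \sum_{\alpha < \phi_i \leq \alpha+1} |Z(a_i)| \sin \pi(\phi_i - \alpha).
  \end{equation}
  A morphism \(\delta\) is a \emph{ghost} if \(H_\alpha(\delta) = 0\) for all \(\alpha \in \R\).
\end{definition}
Note that every shift of a ghost is a ghost.

\begin{lemma}[Subadditivity]\label{lem:subadditive}
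  For an exact triangle \(x \to y \to z \xrightarrow{\delta} x[1]\), we have
  \[ w_\alpha(y) \leq w_\alpha(x) + w_\alpha(z). \]
  Equality holds if \(\delta\) is a ghost.
\end{lemma}
\begin{proof}
  On the abelian category \(\calC_{(\alpha,\alpha+1]}\), the function \(\im(e^{-i\pi\alpha}Z)\) is additive and non-negative.
  The sequence \(H_\alpha x \to H_\alpha y \to H_\alpha z\) is exact, and it is short exact if \(\delta\) is a ghost.
\end{proof}

\begin{lemma}[Calibration]\label{lem:calibration}
  Given \(q > 0\) and \(\phi \in \R\), there exist \(\alpha \in \R\) and \(c > 0\) such that every object \(x\) satisfies
  \[ c\, w_\alpha(x) \leq m_{q,\tau}(x), \]
  with equality if and only if \(x \in \calP(\phi)\).
\end{lemma}
\begin{proof}
  The function \(q^{-t}\sin \pi t\) vanishes at \(0\) and \(1\), and its logarithm is strictly concave in between.
  So it attains its maximum on \([0,1]\) at a unique point \(t_0 \in (0,1)\).
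  Set \(\alpha = \phi - t_0\) and \(c = q^{\phi}/\sin \pi t_0\).
  Comparing the values at \(t = \psi - \alpha\) and at \(t_0\) gives
  \[ c \sin \pi(\psi - \alpha) \leq q^{\psi} \quad \text{for } \psi \in (\alpha,\alpha+1], \]
  with equality exactly when \(\psi = \phi\).
  Thus an HN factor of phase \(\phi\) contributes equally to \(c\,w_\alpha(x)\) and to \(m_{q,\tau}(x)\).
  A factor of any other phase, inside or outside \((\alpha,\alpha+1]\), contributes strictly less to \(c\,w_\alpha(x)\).
\end{proof}

\subsection{Injectivity}
The two inequalities suffice to recover the stable objects.
\begin{theorem}\label{thm:stables}
  Let \(\tau\) and \(\tau'\) be stability conditions, and let \(q > 0\).
  Suppose that \(m_{q,\tau}\) and \(m_{q,\tau'}\) agree on all objects that are \(\tau\)-stable or \(\tau'\)-stable.
  Then \(\tau\) and \(\tau'\) have the same stable objects.
\end{theorem}
\begin{proof}
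  Let \(x\) be \(\tau\)-stable of phase \(\phi\), and let \(b_1, \dots, b_n\) be its \(\tau'\)-stable factors.
  Take widths with respect to \(\tau\), and choose \(\alpha\) and \(c\) as in~\Cref{lem:calibration}.
  By~\Cref{lem:subadditive,lem:calibration} and the hypothesis,
  \begin{align*}
    m_{q,\tau}(x) = c\,w_\alpha(x) \leq \sum_j c\, w_\alpha(b_j) &\leq \sum_j m_{q,\tau}(b_j) \\
    &= \sum_j m_{q,\tau'}(b_j) = m_{q,\tau'}(x) = m_{q,\tau}(x).
  \end{align*}
  So equality holds throughout, and each \(b_j\) lies in \(\calP(\phi)\) by~\Cref{lem:calibration}.
  The \(b_j\) are non-zero, so \(x\) has length at least \(n\) in \(\calP(\phi)\).
  Since \(x\) is simple, we get \(n = 1\); that is, \(x\) is \(\tau'\)-stable.
  The converse follows by symmetry.
\end{proof}

\begin{remark}
  The proof compares the two masses only on \(x\) and its \(\tau'\)-stable factors.
  It therefore also gives the variant~\cite[Corollary 3.10]{BDL}, in which one restricts to a set of objects closed under taking stable factors.
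\end{remark}

\begin{theorem}\label{thm:injective}
  Suppose that \(\bfS\) contains each object that is stable for some stability condition on \(\calC\).
  Let \(q_1, \dots, q_n\) be distinct positive real numbers, with \(n \geq 2\).
  Then
  \[ m_{q_1} \times \cdots \times m_{q_n} \from \Stab(\calC)/\CC \to \bfP^{\bfS} \times \cdots \times \bfP^{\bfS} \]
  is injective.
\end{theorem}
\begin{proof}
  If \(\tau\) and \(\tau'\) have the same image, there are \(\lambda_1, \lambda_2 > 0\) with \(m_{q_j,\tau} = \lambda_j m_{q_j,\tau'}\) on \(\bfS\) for \(j = 1,2\).
  Since \(q_1 \neq q_2\), the two equations \(e^a q_j^b = \lambda_j\) have a real solution \((a,b)\).
  After acting on \(\tau'\) by \(a + i\pi b\), we may assume that \(\lambda_1 = \lambda_2 = 1\).

  By~\Cref{thm:stables}, the stable objects of \(\tau\) and \(\tau'\) coincide.
  For a stable object \(x\) of phase \(\phi\), the numbers \(q_1^{\phi}|Z(x)|\) and \(q_2^{\phi}|Z(x)|\) determine \(\phi\) and \(|Z(x)|\).
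  Hence each stable object has the same phase and central charge for \(\tau\) and \(\tau'\).
  The stable objects of phase \(\phi\) generate \(\calP(\phi)\) under extensions, and all stable objects together generate the Grothendieck group.
  Therefore \(\tau = \tau'\).
\end{proof}

\section{The exchange relation}\label{sec:exchange}
We keep a stability condition \(\tau\) fixed, and now use all of its widths together.

\begin{proposition}[Triangle inequality]\label{prop:triangle}
  For an exact triangle \(x \to y \to z \xrightarrow{\delta} x[1]\), we have \(m_{q,\tau}(y) \leq m_{q,\tau}(x) + m_{q,\tau}(z)\).
  Equality holds if \(\delta\) is a ghost.
\end{proposition}
\begin{proof}
  Integrating~\eqref{eq:width} term by term, with \(t = \phi_i - \alpha\), gives
  \[ \int_{\R} q^{\alpha} w_\alpha(x)\, d\alpha = m_{q,\tau}(x) \int_0^1 q^{-t}\sin \pi t \, dt. \]
  The last integral is a positive constant, so both assertions follow from~\Cref{lem:subadditive}.
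\end{proof}

\begin{proposition}[Exchange relation]\label{prop:exchange}
  Let \(\calC\) be 2-CY, and let \(a\) and \(b\) be objects with \(\dim \Hom(a,b[1]) = 1\).
  Let
  \[ b \to y \to a \xrightarrow{\delta} b[1] \quad \text{and} \quad a \to y' \to b \xrightarrow{\delta'} a[1] \]
  be the non-split exact triangles.
  Then \(\delta\) or \(\delta'\) is a ghost.
  Consequently,
  \[ \max\{m_{q,\tau}(y), m_{q,\tau}(y')\} = m_{q,\tau}(a) + m_{q,\tau}(b). \]
\end{proposition}
\begin{proof}
  Suppose that \(H_\alpha(\delta) \neq 0\) for some \(\alpha\).
  Set \(a^+ = a_{(\alpha,\infty)}\) and \(b^- = (b[1])_{(-\infty,\alpha+1]}\), and let \(\iota \from a^+ \to a\) and \(p \from b[1] \to b^-\) be the truncation maps.
  Since \(H_\alpha(\iota)\) and \(H_\alpha(p)\) are isomorphisms, we have \(p \circ \delta \circ \iota \neq 0\).
  Thus the linear map
  \[ \Hom(a,b[1]) \to \Hom(a^+,b^-), \qquad g \mapsto p \circ g \circ \iota \]
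  is non-zero.
  So is its transpose, which by the naturality of~\eqref{eq:serre} is
  \[ \Hom(b^-,a^+[2]) \to \Hom(b[1],a[2]), \qquad g \mapsto \iota[2] \circ g \circ p. \]
  The target is one-dimensional, so the transpose is surjective.
  Hence \(\delta'[1]\) factors as
  \[ b[1] \to b^- \to a^+[2] \to a[2]. \]
  The HN phases of \(b^-\) are at most \(\alpha+1\), and those of \(a^+[2]\) exceed \(\alpha+2\).
  Therefore \(H_\gamma(b^-) = 0\) for \(\gamma \geq \alpha+1\), and \(H_\gamma(a^+[2]) = 0\) for \(\gamma \leq \alpha+1\).
  It follows that \(\delta'[1]\) is a ghost, and so is \(\delta'\).
  The formula for the maximum now follows from~\Cref{prop:triangle}.
\end{proof}

\section{The \texorpdfstring{\(A_2\)}{A2} case}\label{sec:a2}
From now on, \(\calC\) is the category of~\Cref{sec:bg-a2} and \(q = 1\), so that the mass is invariant under shifts.
Let \(\bfS\) be the set of spherical objects, taken modulo isomorphisms and shifts.
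For \(s, s' \in \bfS\), set
\[ \homBar(s,s') = \begin{cases} \dim \Hom^\bullet(s,s') & \text{if } s \neq s', \\ 0 & \text{if } s = s'. \end{cases} \]
Our goal is the following theorem.

\begin{theorem}\label{thm:a2}
  Let \(M\) be the image of \(m \from \Stab(\calC)/\CC \to \bfP^{\bfS}\), and let \(\overline M\) be its closure.
  \begin{enumerate}
  \item The map \(m\) is a homeomorphism onto \(M\).
  \item There is a homeomorphism from the closed unit disk to \(\overline M\) that takes the open disk onto \(M\).
  \item There is a \(B_3\)-equivariant homeomorphism \(\bfP^1(\R) \to \overline M \setminus M\).
    The map \(s \mapsto [\homBar(s,-)]\) is a bijection from \(\bfS\) to the image of the rational points.
    In particular, the \(\homBar\) functionals are dense in the boundary.
  \end{enumerate}
\end{theorem}

\subsection{Spherical objects and primitive vectors}
Recall the surjection \(B_3 \to \PSL_2(\Z)\) given by
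\[ \sigma_1 \mapsto \begin{pmatrix} 1 & 1 \\ 0 & 1 \end{pmatrix}, \qquad \sigma_2 \mapsto \begin{pmatrix} 1 & 0 \\ -1 & 1 \end{pmatrix}, \]
whose kernel is generated by \((\sigma_1\sigma_2\sigma_1)^2\).
Through it, \(B_3\) acts on \(\bfP^1(\R)\), and acts transitively on the primitive vectors of \(\Z^2\) up to sign.
Let \(e_1, e_2\) be the standard basis of \(\Z^2\).
The stabiliser of \(\pm e_1\) is generated by \(\sigma_1\) and \((\sigma_1\sigma_2\sigma_1)^2\).
By (F1), both of these fix \(P_1 \in \bfS\), because \(\sigma_1\sigma_2\sigma_1\) exchanges \(P_1\) and \(P_2\) up to shift.
So the rule
\[ s(\pm\beta e_1) = \beta P_1 \qquad (\beta \in B_3) \]
defines an equivariant map \(v \mapsto s(v)\) from primitive vectors up to sign to \(\bfS\).
It is surjective by (F2).
Its injectivity will come out of~\Cref{prop:hom}.

We have \(s(e_1) = P_1\) and \(s(e_2) = \sigma_1\sigma_2P_1 = P_2\).
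Moreover, \(s(e_1 \pm e_2) = X_{\pm}\), where \(X_+ = \sigma_1P_2\) and \(X_- = \sigma_2P_1\) are the non-split extensions
\[ 0 \to P_2 \to X_+ \to P_1 \to 0 \quad \text{and} \quad 0 \to P_1 \to X_- \to P_2 \to 0. \]
Any basis \(u,v\) of \(\Z^2\) is, up to signs, the image of \(e_1,e_2\) under a braid.
Hence, after suitable shifts, \(\Hom(s(u),s(v)[1])\) is one-dimensional, and \(s(u+v)\) and \(s(u-v)\) are the two non-split extensions between \(s(u)\) and \(s(v)\).

For a stability condition \(\tau\), define a positive even function on primitive vectors by
\[ f(v) = f_\tau(v) = m_\tau(s(v)). \]
\Cref{prop:exchange} says that for every basis \(u,v\) of \(\Z^2\),
\begin{equation}\label{eq:exchange}
  \max\{f(u+v), f(u-v)\} = f(u) + f(v).
\end{equation}

\begin{lemma}\label{lem:euclid}
  Let \(u,v\) be a basis of \(\Z^2\) with \(f(u+v) = f(u) + f(v)\).
  Then \(f(au+bv) = af(u) + bf(v)\) for all coprime integers \(a, b \geq 0\).
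\end{lemma}
\begin{proof}
  We induct on \(a+b\), for all such bases at once.
  The case \(a+b \leq 2\) is clear.
  Otherwise, by symmetry, assume that \(a > b \geq 1\).
  Since \(f(v) < f(u) + f(u+v)\), the relation~\eqref{eq:exchange} for the basis \(u, u+v\) forces \(f(2u+v) = f(u) + f(u+v)\).
  So this basis also satisfies the hypothesis.
  Writing \(au+bv = (a-b)u + b(u+v)\), we obtain by induction that
  \[ f(au+bv) = (a-b)f(u) + bf(u+v) = af(u) + bf(v). \qedhere \]
\end{proof}

\subsection{Standard stability conditions}
The objects \(P_1\) and \(P_2\) are stable in every standard stability condition, since they are simple in the heart.
Whenever they are both stable, we set
\[ r_1 = |Z(P_1)|, \qquad r_2 = |Z(P_2)|, \qquad \theta = \phi(P_1) - \phi(P_2). \]

\begin{lemma}\label{lem:standard}
  If \(P_1\) and \(P_2\) are \(\tau\)-stable, then \(|\theta| < 1\) and a translate of \(\tau\) is standard.
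  The triple \((r_1,r_2,\theta)\) determines \(\tau\) up to translation, and every triple in \(\R_{>0}^2 \times (-1,1)\) occurs.
\end{lemma}
\begin{proof}
  There are non-zero maps \(P_1 \to P_2[1]\) and \(P_2 \to P_1[1]\) between non-isomorphic stable objects, so \(|\theta| < 1\).
  We can thus translate both phases into \([0,1)\), say with the smaller one equal to \(0\).
  Then \(\calC_{[0,1)}\) contains the standard heart, and nested hearts of bounded \(t\)-structures are equal.
  The rest follows from (F3).
\end{proof}

Let \(\tau\) be standard, and set \(r_3 = |Z(P_1) + Z(P_2)|\), so that
\begin{equation}\label{eq:cosines}
  r_3^2 = r_1^2 + r_2^2 + 2r_1r_2\cos \pi\theta.
\end{equation}
Following~\cite{BDL}, define the \emph{Gromov coordinates} of \(\tau\) by \(g_i = (r_j + r_k - r_i)/2\), where \(\{i,j,k\} = \{1,2,3\}\).
Then \(g_1, g_2 > 0\) and \(g_3 \geq 0\), and \(g_3\) vanishes exactly when \(\theta = 0\).

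Let \(\epsilon\) be the sign \(+\) if \(\theta \geq 0\), and the sign \(-\) otherwise.
In the standard heart, the only proper non-zero subobject of \(X_+\) is \(P_2\), and that of \(X_-\) is \(P_1\).
So \(X_\epsilon\) is stable if \(\theta \neq 0\), and both \(X_+\) and \(X_-\) are semistable if \(\theta = 0\).
Set
\[ u_1 = e_1, \qquad u_2 = \epsilon e_2, \qquad u_3 = -u_1-u_2. \]
The corresponding objects are \(P_1\), \(P_2\), and \(X_\epsilon\).
Thus \(f_\tau(u_i) = r_i\) for all \(i\), and
\begin{equation}\label{eq:stable}
  s(u_i) \text{ is stable whenever } g_i > 0.
\end{equation}

\begin{proposition}[The mass is a norm]\label{prop:norm}
  For a standard \(\tau\), the function \(f_\tau\) is the restriction of the norm on \(\R^2\) given by
  \[ N(v) = g_1|\det(u_1,v)| + g_2|\det(u_2,v)| + g_3|\det(u_3,v)|. \]
\end{proposition}
\begin{proof}
  The lines \(\R u_i\) cut the plane into six sectors, spanned by the bases \(u_i, -u_j\) for \(i \neq j\).
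  The function \(N\) is linear on each sector, and \(N(\pm u_i) = g_j + g_k = r_i = f(\pm u_i)\).
  By~\Cref{lem:euclid}, it is enough to show that \(f(u_i - u_j) = r_i + r_j\).
  If \(g_k > 0\), then \(f(u_i+u_j) = r_k < r_i + r_j\), and the claim follows from~\eqref{eq:exchange}.
  If \(g_k = 0\), then \(k = 3\) and \(\theta = 0\), and \(s(u_1-u_2) = X_-\) is semistable of mass \(r_1 + r_2\).
\end{proof}

\subsection{The \texorpdfstring{\(\homBar\)}{hom} functionals}
The next formula is~\cite[Proposition 7.15]{BDL}; see also~\cite{KS,RZ}.
The idea of relating \(\homBar\) to the growth of mass under a twist is also from~\cite{BDL}, but we need only the easy inequality.

\begin{proposition}\label{prop:hom}
  The map \(v \mapsto s(v)\) is a bijection from primitive vectors up to sign to \(\bfS\), and
  \[ \homBar(s(u),s(v)) = |\det(u,v)|. \]
\end{proposition}
\begin{proof}
  By equivariance, assume that \(u = e_1\) and \(v = (a,c)\) with \(c \geq 0\).
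  If \(c = 0\), then \(v = \pm u\) and both sides vanish.
  Let \(c > 0\), and set \(d = \dim \Hom^\bullet(P_1,s(v))\).
  We must show that \(s(v) \neq P_1\) and that \(d = c\).

  Fix a standard \(\tau\).
  By~\Cref{prop:norm}, for \(n \geq 0\) we have
  \[ m_\tau(\sigma_1^n s(v)) = N(v + nc\,e_1) \geq ncr_1 - N(v). \]
  This is unbounded, whereas \(\sigma_1\) fixes \(P_1 \in \bfS\).
  So \(s(v) \neq P_1\).
  Next, \(\Hom^\bullet(P_1,\sigma_1^k s(v))\) has dimension \(d\) for every \(k\).
  Applying~\Cref{prop:triangle} to the triangle in (F1) \(n\) times gives
  \[ m_\tau(\sigma_1^n s(v)) \leq ndr_1 + N(v). \]
  Letting \(n\) grow, we get \(c \leq d\).

  We prove that \(d \leq c\) by induction on \(c\).
  If \(c = 1\), then \(s(v) = \sigma_1^aP_2\), so \(d = 1\).
  If \(c \geq 2\), choose \(v' = (a',c') \in \Z^2\) with \(\det(v',v) = 1\) and \(0 < c' < c\).
  Then \(v', v - v'\) is a basis, so \(s(v)\) is an extension between shifts of \(s(v')\) and \(s(v-v')\).
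  The long exact sequence for \(\Hom^\bullet(P_1,-)\) gives \(d \leq c' + (c - c') = c\).
\end{proof}

\subsection{A closed disk of seminorms}
Identify \(\R^2\) with \(\CC\), and let \(D\) be the open unit disk.
The map \(\zeta(v) = v^2/|v|^2\) identifies \(\bfP^1(\R)\) with the circle \(\partial D\), and it satisfies
\[ |\zeta(u) - \zeta(v)| = \frac{2\,|\det(u,v)|}{|u|\,|v|}. \]
For every basis \(u,v\) of \(\Z^2\), draw the chord from \(\zeta(u)\) to \(\zeta(v)\).
These chords are the edges of the classical Farey tiling~\cite[Chapter 8]{Bon}, viewed in the Klein model.
It is a locally finite tiling of \(D\) by the straight triangles with vertices \(\zeta(u)\), \(\zeta(v)\), \(\zeta(u+v)\).

It follows that each \(z \in \overline D\) has a unique expression
\[ z = \sum_i t_i\zeta_i, \qquad t_i > 0, \quad \sum_i t_i = 1, \]
where the \(\zeta_i\) are the three vertices of a Farey triangle, or the two ends of a Farey edge, or a single point of \(\partial D\).
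Write \(\zeta_i = \zeta(v_i)\), and define a seminorm on \(\R^2\) by
\begin{equation}\label{eq:Nz}
  N_z(v) = \sum_i \frac{2t_i}{|v_i|}\,|\det(v_i,v)| = |v| \sum_i t_i\,|\zeta_i - \zeta(v)|.
\end{equation}
By~\Cref{prop:hom}, the restriction of \(N_z\) to primitive vectors is a function on \(\bfS\).
It is non-zero; let \(\Phi(z) \in \bfP^{\bfS}\) be its class.

\begin{proposition}\label{prop:disk}
  The map \(\Phi \from \overline D \to \bfP^{\bfS}\) is a homeomorphism onto a closed subset.
\end{proposition}
\begin{proof}
  The space \(\bfP^{\bfS}\) is Hausdorff, since any two of its points are separated by a projection to finitely many coordinates.
  As \(\overline D\) is compact, we need only show that \(\Phi\) is continuous and injective.

  Fix \(v \neq 0\).
  The function \(z \mapsto N_z(v)\) is affine on each closed Farey triangle, and hence continuous on \(D\).
  For \(\xi \in \partial D\) and any \(z \in \overline D\), the Cauchy--Schwarz inequality gives
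  \[ \frac{|N_z(v) - N_\xi(v)|}{|v|} \leq \sum_i t_i|\zeta_i - \xi| \leq \Big(\sum_i t_i|\zeta_i - \xi|^2\Big)^{1/2} = \big(2 - 2\re(z\bar\xi)\big)^{1/2}. \]
  The right hand side tends to \(0\) as \(z \to \xi\).
  So \(\Phi\) is continuous on \(\overline D\).

  A seminorm is determined by its values on primitive vectors, by homogeneity and continuity.
  So \(\Phi(z)\) determines \(N_z\) up to a positive factor.
  The function \(N_z\) fails to be differentiable exactly on the lines \(\R v_i\), and its normal derivative jumps by \(4t_i\) across \(\R v_i\).
  Hence \(\Phi(z)\) determines the points \(\zeta_i\) and the ratios of the \(t_i\), and therefore \(z\).
\end{proof}

\subsection{The embedding and its closure}
It remains to match the stability conditions with the points of \(D\).
\begin{proof}[Proof of~\Cref{thm:a2}]
  We first show that \(M = \Phi(D)\).
  By~\eqref{eq:Nz}, the set \(\Phi(D)\) consists of the classes of the norms
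  \begin{equation}\label{eq:norms}
    g_1|\det(u,-)| + g_2|\det(v,-)| + g_3|\det(u+v,-)|,
  \end{equation}
  where \(u,v \in \Z^2\) satisfy \(\det(u,v) = 1\), and where \(g_1,g_2 > 0\) and \(g_3 \geq 0\).
  This set is \(B_3\)-invariant, and by~\Cref{prop:norm} it contains the image of every standard stability condition.
  Since \(m\) is equivariant, (F2) gives \(M \subset \Phi(D)\).
  Conversely, a braid moves any norm~\eqref{eq:norms} to one with \(u = e_1\) and \(v = e_2\).
  The numbers \(r_i = g_j + g_k\) are positive and satisfy \(|r_1 - r_2| < r_3 \leq r_1 + r_2\), so~\eqref{eq:cosines} has a solution \(\theta \in [0,1)\).
  By~\Cref{lem:standard} and~\Cref{prop:norm}, this norm comes from a standard stability condition.

  We next show that \(m\) is injective.
  For every \(\tau\), the function \(f_\tau\) extends to a unique norm, and
  \begin{equation}\label{eq:crease}
    s(v) \text{ is \(\tau\)-stable if this norm is not differentiable at } v.
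  \end{equation}
  Indeed, this holds for standard \(\tau\) by~\eqref{eq:stable} and~\Cref{prop:norm}, and it is preserved by the actions of \(B_3\) and \(\CC\).
  Now suppose that \(m(\tau) = m(\tau')\).
  Using these actions, assume that \(\tau\) is standard and that \(f_\tau = f_{\tau'} = f\).
  Since \(g_1, g_2 > 0\), the common norm is not differentiable at \(e_1\) or at \(e_2\).
  By~\eqref{eq:crease}, both \(P_1\) and \(P_2\) are \(\tau'\)-stable.
  By~\Cref{lem:standard}, we may translate \(\tau'\) so that it is standard; this does not change \(f_{\tau'}\).

  For a standard stability condition,~\Cref{prop:norm} gives
  \[ f(e_1) = r_1, \quad f(e_2) = r_2, \quad f(e_1 + \epsilon e_2) = r_3, \quad f(e_1 - \epsilon e_2) = r_1 + r_2. \]
  So \(f\) determines \(r_1\), \(r_2\), and \(r_3 = \min\{f(e_1+e_2), f(e_1-e_2)\}\), and hence \(|\theta|\) by~\eqref{eq:cosines}.
  The sign of \(\theta\) is the sign of \(f(e_1-e_2) - f(e_1+e_2)\).
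  Thus \(\tau\) and \(\tau'\) have the same triple \((r_1,r_2,\theta)\), and they agree up to translation by~\Cref{lem:standard}.

  By (F3) and~\Cref{prop:disk}, the map \(\Phi^{-1} \circ m \from \Stab(\calC)/\CC \to D\) is now a continuous bijection between surfaces.
  By invariance of domain, it is a homeomorphism.
  This proves (1).
  The set \(\Phi(\overline D)\) is closed and contains \(M = \Phi(D)\) as a dense subset.
  So it equals \(\overline M\), which proves (2).
  Finally, \(\overline M \setminus M = \Phi(\partial D)\) is the homeomorphic image of \(\bfP^1(\R)\) under the equivariant map
  \[ [u] \mapsto \Phi(\zeta(u)) = \big[\,|\det(u,-)|\,\big]. \]
  By~\Cref{prop:hom}, this map sends a primitive vector \(u\) to \([\homBar(s(u),-)]\), which proves (3).
\end{proof}

\end{document}
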